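\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Trade-Off between Indistinguishability and Quantum Yield for Filtered Light of an Incoherently Pumped Two-Level System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Filtering restores the indistinguishability of photons from a dephased emitter at the cost of quantum yield.
We find the minimal cost for an incoherently pumped two-level system, optimized over all pump profiles and all passive linear filters, including time-dependent ones.
We prove that no pump puts more than $\lambda_1=4\nu/j_{\nu-1,1}^2$ photons on average into any temporal mode, where $\nu$ is the ratio of the dephasing and dissipation rates and $j_{\nu-1,1}$ is the first zero of the Bessel function $J_{\nu-1}$.
As a result, the quantum yield at indistinguishability $I>1/2$ is at most $2\lambda_1/(1+\sqrt{2I-1})$.
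Above an explicit threshold in $I$, a strong pump pulse approaches this limit with exactly zero second-order autocorrelation function.
For a short pump pulse we also solve the problem within the class of ordinary spectral filters.
The rectangular filter is optimal at every quantum yield.
Its yield vanishes as $\sqrt{1-I}$, whereas that of the Lorentz filter vanishes as $1-I$.
At $\nu=10^4$ and $I=0.99$, the rectangular filter transmits about 16 times more light than the Lorentz filter, and the best time-dependent filter about 400 times more.
\end{abstract}

\maketitle

\section{Introduction}

Photonic quantum computing and quantum networks rely on single-photon sources (SPSs)~\cite{senellart}.
A useful SPS has to deliver a photon often, rarely deliver two, and produce photons that interfere with each other.
These requirements are measured by the quantum yield $N$, the second-order autocorrelation function $g^{(2)}$, and the indistinguishability $I$.

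In solid-state emitters, dephasing is the main obstacle to interference.
An emitter with dissipation rate $\gamma$ and dephasing rate $\gamma_*$ has $I=\gamma/(\gamma+\gamma_*)$~\cite{bylander}, and $\gamma_*/\gamma=10^4$ is typical at room temperature~\cite{grange}.
One remedy is to change the emission process with one or several cavities~\cite{grange,choi,fasoulakis}.
The other is to filter the light after emission and accept the loss~\cite{sun}.
The two are commonly compared through the estimate $NI\le\gamma/\gamma_*$ for spectral filters~\cite{grange,fasoulakis}.

Panyukov, Shishkov, and Andrianov~\cite{source} calculated all three metrics for a two-level system (TLS) with a rectangular incoherent pump pulse and a Lorentz filter.
They found that $I$ tends to one for narrow filters while the quantum yield tends to zero.
Other works compared a few particular filter shapes~\cite{kamide,das}, included the back-action of the filter~\cite{backaction}, and showed that filters suppress the photon pairs caused by re-excitation~\cite{das,sbresny,jehle}.
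Time-dependent filters can select a single temporal mode~\cite{gao,raymer}.
Gao \textit{et al.}~\cite{gao} pointed out that the selection of the dominant mode of a given single-photon state gives $I=1$ with an efficiency equal to the largest eigenvalue of this state, and evaluated it numerically for quantum dots.
To our knowledge, two questions have remained open: which spectral filter is the best, and what can be reached when the pump and the filter are both arbitrary.

In this paper, we answer these questions for the model of Ref.~\cite{source}.
Our main result is a sharp bound on the occupation of a temporal mode that holds for every pump, however many photons the TLS emits.
It gives the exact boundary of the attainable pairs $(N,I)$, and the high-indistinguishability part of this boundary is compatible with $g^{(2)}=0$.
For an instantaneous pump, we prove that the rectangular filter is the best spectral filter and that it improves the scaling of the yield from $1-I$ to $\sqrt{1-I}$.
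We then bound all three metrics of this filter for pulses of finite duration.
We also show that the sharp constant in the estimate $NI\le\gamma/\gamma_*$ is two rather than one, and that it becomes four for arbitrary pumps and filters.

\section{Model Description}

The TLS has the ground state $|g\rangle$, the excited state $|e\rangle$, and the lowering operator $\hat\sigma=|g\rangle\langle e|$.
We work in the frame rotating at the transition frequency and use the Lindblad equation of Ref.~\cite{source},
\begin{equation}\label{lindblad}
\partial_t\hat\varrho=p(t)D[\hat\sigma^\dag]\hat\varrho+\gamma D[\hat\sigma]\hat\varrho+\gamma_*D[\hat\sigma^\dag\hat\sigma]\hat\varrho,
\end{equation}
where $D[\hat c]\hat\varrho=\hat c\hat\varrho\hat c^\dag-\{\hat c^\dag\hat c,\hat\varrho\}/2$.
The TLS is in $|g\rangle$ at $t=0$.
The pump rate $p(t)\ge0$ is any bounded piecewise continuous function that vanishes outside $[0,T]$.
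The duration $T$ is arbitrary, so pulse trains are included.
We take $\gamma_*>0$ and denote
\begin{equation}
\nu=\frac{\gamma_*}{\gamma},\qquad \Gamma=\frac{\gamma+\gamma_*}{2},\qquad I_0=\frac{1}{1+\nu}.
\end{equation}

The emitted field is $\hat a(t)=\hat a_{\rm in}(t)+\sqrt\gamma\,\hat\sigma(t)$, with $\hat a_{\rm in}$ in the vacuum state~\cite{gardiner}.
We assume that all the light is collected.
A finite collection efficiency multiplies $N$ and leaves $I$ and $g^{(2)}$ unchanged.
The population $n=\langle\hat\sigma^\dag\hat\sigma\rangle$ obeys
\begin{equation}\label{population}
\dot n=-\gamma n+p\,(1-n),
\end{equation}
and we write $n_T=n(T)$.
By the quantum regression theorem, $G(t,t')=\langle\hat a^\dag(t')\hat a(t)\rangle$ is real and symmetric, and for $t\ge t'$
\begin{equation}\label{G}
G(t,t')=\gamma n(t')\exp\Big[-\Gamma(t-t')-\frac12\int_{t'}^tp(s)\,ds\Big].
\end{equation}
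We regard $G$ as a positive integral operator.
For a normalized temporal mode $u(t)$, the mean number of photons in the mode is $\langle u,Gu\rangle$.

After the pump ends, $G(T+t,T+t')=n_T\rho(t,t')$, where
\begin{equation}\label{rho}
\rho(t,t')=\gamma e^{-\gamma(t+t')/2-\gamma_*|t-t'|/2},\qquad t,t'\ge0,
\end{equation}
is the density matrix of a single dephased photon.
By an instantaneous pump we mean the limit $T\to0$, $n_T\to1$, in which $G=\rho$.

A passive linear filter produces the field
\begin{equation}
\hat a_F(t)=\int F(t,t')\hat a(t')\,dt'+\text{vacuum terms},
\end{equation}
where the operator norm satisfies $\|F\|\le1$.
This class contains spectral filters, shutters, phase modulators, linear quantum memories, and their combinations.
The filter does not act back on the TLS and is not conditioned on measurements.
We reserve the term \emph{spectral filter} for the stationary case, in which $F$ multiplies each Fourier component by $F(\omega)$ with $|F(\omega)|\le1$.

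With $G_F=FGF^\dag$ and $\hat N=\int\hat a_F^\dag\hat a_F\,dt$, the metrics are
\begin{equation}\label{metrics}
N=\Tr G_F,\quad I=\frac{\Tr G_F^2}{N^2},\quad g^{(2)}=\frac{\langle\hat N(\hat N-1)\rangle}{N^2}.
\end{equation}
The definition of $I$ is that of Ref.~\cite{source}.
The yield $N$ is the mean number of transmitted photons per pump cycle.
For an instantaneous pump it equals the ratio ${\rm QY}_F/{\rm QY}$ of Ref.~\cite{source}.
The function $g^{(2)}$ is the normalized area of the central peak in a pulsed Hanbury Brown--Twiss measurement.

\section{Indistinguishability}

\subsection{Arbitrary pump and arbitrary filter}

The eigenvalues and the modes of $\rho$ are (Appendix~\ref{app:modes})
\begin{gather}
\lambda_k=\frac{4\nu}{j_{\nu-1,k}^2},\qquad k=1,2,\dots,\label{lambda}\\
u_k(t)\propto e^{-\gamma t/2}J_\nu\big(j_{\nu-1,k}\,e^{-\gamma t/2}\big),\qquad t\ge0,\label{modes}
\end{gather}
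where $j_{\nu-1,k}$ is the $k$th positive zero of $J_{\nu-1}$.
For example, at $\nu=10$ we have $\lambda_1\approx0.224$ and $\lambda_2\approx0.135$.
In general $\lambda_1\le4I_0$, and $\nu\lambda_k\to4$ as $\nu\to\infty$ at fixed $k$.

A long pump makes the TLS emit many photons, so $\Tr G$ is unbounded.
One might hope to shape $p(t)$ so that several emission events feed the same mode and raise its occupation above $\lambda_1$.
We prove in Appendix~\ref{app:main} that this is impossible.
\emph{For every pump and every normalized mode $u$,}
\begin{equation}\label{main}
\langle u,Gu\rangle\le\lambda_1=\frac{4\nu}{j_{\nu-1,1}^2}.
\end{equation}
Quite different pumps come close to this bound.
For a long constant pump, Eq.~(\ref{G}) gives a resonant mode the occupation $4\gamma p/[(\gamma+p)(2\Gamma+p)]$.
Its maximum over $p$ is $4/(1+\sqrt{1+\nu})^2$, which is $0.215$ at $\nu=10$.

Equation~(\ref{main}) limits the indistinguishability at any given yield.
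We write $N=(k+\theta)\lambda_1$ with an integer $k\ge0$ and $0\le\theta<1$.
Then, \emph{for every pump and every passive linear filter} (Appendix~\ref{app:tradeoff}),
\begin{equation}\label{Imax}
I\le\frac{k+\theta^2}{(k+\theta)^2}.
\end{equation}

This bound cannot be lowered at any $N$.
Indeed, take $k+1$ pump pulses and a filter that selects the mode $u_1$ after each of them, truncated at the next pulse.
Let the last mode be transmitted with probability $\theta$.
As the pulses become strong, each of them inverts the TLS, and the exponent in Eq.~(\ref{G}) removes the correlations between different gaps.
As the gaps then become long, the nonzero eigenvalues of $G_F$ tend to $\lambda_1,\dots,\lambda_1,\theta\lambda_1$, and Eq.~(\ref{Imax}) becomes an equality.
Such light is not single-photon light.
We show in Section~\ref{sec:g2} that at high $I$ one pulse is sufficient.

\subsection{Spectral filters}

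We now consider an instantaneous pump and a spectral filter of arbitrary shape.
In this case (Appendix~\ref{app:rect})
\begin{gather}
N=\int f(\omega)\,d\omega,\qquad f=|F|^2S,\label{Nspec}\\
I=\frac1{N^2}\iint f(\omega)f(\omega')K(\omega-\omega')\,d\omega\,d\omega',\label{Ispec}
\end{gather}
where
\begin{equation}\label{SK}
S(\omega)=\frac{\Gamma/\pi}{\Gamma^2+\omega^2},\qquad K(\Delta)=\frac{\gamma^2+I_0^2\Delta^2}{\gamma^2+\Delta^2}.
\end{equation}
The rectangular filter has $|F|=1$ for $|\omega|\le W$ and $F=0$ otherwise.
We denote its indistinguishability by $I_W$.
Its yield is
\begin{equation}\label{NW}
N_W=\frac2\pi\arctan\frac W\Gamma .
\end{equation}
We prove in Appendix~\ref{app:rect} that \emph{at any dephasing rate, every spectral filter with the yield $N=N_W$ has}
\begin{equation}\label{rect}
I\le I_W .
\end{equation}
The optimal value satisfies
\begin{equation}\label{IW}
1-I_W\le\frac23(1-I_0^2)\frac{W^2}{\gamma^2},
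\end{equation}
and the ratio of the two sides tends to one as $W\to0$.

Thus, $1-I_W$ is quadratic in the filter width.
For the Lorentz filter, $1-I$ is linear in the width~\cite{source}.
The reason is that $1-K$ is quadratic at small $\Delta$, so a narrow passband introduces little distinguishability.
The error of the Lorentz filter comes from its wings, which transmit light at detunings of the order of $\gamma$.

In the limit $\nu\to\infty$ at fixed $b=2W/\gamma$, the spectrum $S$ is flat within the passband, and Eqs.~(\ref{Ispec})--(\ref{NW}) give
\begin{equation}\label{strong}
\nu N_W\to\frac{2b}{\pi},\qquad I_W\to\frac{2\arctan b}{b}-\frac{\ln(1+b^2)}{b^2}.
\end{equation}

\section{Second-Order Autocorrelation Function}\label{sec:g2}

A real incoherent pump is not instantaneous, because the relaxation to the emitting level takes a finite time~\cite{source}.
During the pulse, the TLS can emit a photon and be excited again.
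Below, we consider the effect of this process on the two optimal filters.

\subsection{Mode-selective filter}

Let the filter transmit the mode $u_1(t-T)$ completely, the mode $u_2(t-T)$ with probability $\theta\lambda_1/\lambda_2\le1$, and nothing else.
Both modes vanish before $t=T$.
After this moment the TLS can emit at most one photon, which is the usual argument for time gating (see, e.g., Ref.~\cite{bourdoncle}).
The nonzero eigenvalues of $G_F$ are $n_T\lambda_1$ and $n_T\theta\lambda_1$.
Therefore, for any pump,
\begin{equation}\label{attain}
g^{(2)}=0,\quad N=n_T(1+\theta)\lambda_1,\quad I=\frac{1+\theta^2}{(1+\theta)^2}.
\end{equation}
For a rectangular pulse, $n_T=p\,[1-e^{-(p+\gamma)T}]/(p+\gamma)$.
This population tends to one as $p$ grows, at any fixed $T$.
Hence the bound~(\ref{Imax}) is approached with $g^{(2)}=0$ in the whole range
\begin{equation}\label{Istar}
I_*\le I\le1,\qquad I_*=\frac{\lambda_1^2+\lambda_2^2}{(\lambda_1+\lambda_2)^2}.
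\end{equation}
The threshold is $I_*\approx0.53$ at $\nu=10$, and it tends to $1/2$ as $\nu\to\infty$.
In this range, tolerating multiphoton events gives no gain in the optimal yield.

This filter is compatible with causality.
A prescribed mode can be absorbed by a quantum memory~\cite{gao} or by a cavity with time-dependent coupling~\cite{kiilerich} and released later.
The error due to a finite absorption time vanishes as this time grows.

\subsection{Rectangular spectral filter}

A spectral filter also transmits a part of the light emitted during the pulse.
We measure this part by the parameter $\delta$, defined by
\begin{equation}\label{delta}
\delta^2=\gamma Te^{\gamma T}\min\Big\{1,\frac{\Gamma T}{2}\Big\}\Big(1+\frac{W^2}{\Gamma^2}\Big),
\end{equation}
and denote $R=(1+\delta)^2/(1-\delta)^4$.
\emph{If $\delta<1$, then for a pump of any shape and strength} (Appendix~\ref{app:finite})
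\begin{gather}
(1-\delta)^2\le\frac{N}{n_TN_W}\le(1+\delta)^2,\label{Nfin}\\
1-I\le\frac{2RW^2}{3\gamma^2}\Big[\sqrt{1-I_0^2}+(2+\gamma T)\delta\Big]^2,\label{Ifin}\\
g^{(2)}\le4Re^{\gamma T}\delta^2 .\label{gfin}
\end{gather}
For $\gamma T\ll1$ and $W\ll\Gamma$, the last bound is approximately $\min\{4\gamma T,\,2\gamma\Gamma T^2\}$.
It remains small for arbitrarily narrow filters and arbitrarily fast dephasing.
Equation~(\ref{Ifin}) shows that the quadratic dependence on $W$ survives at finite $T$.
For instance, $\nu=10$, $\gamma T=0.01$, and $W=0.11\gamma$ guarantee $I>0.99$, $g^{(2)}<1.3\times10^{-3}$, and $N>0.012\,n_T$.

Reference~\cite{source} considered two other observables: the equal-time correlation at $t=T$, and the correlation of the time-integrated field amplitude.
The former lies between $1/5$ and $2/3$ for short pulses and narrow filters.
This does not conflict with Eq.~(\ref{gfin}), since at $t=T$ almost all the light is yet to be emitted.

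\section{Quantum Yield}

We now compare the largest yields available at a required indistinguishability.
Inversion of Eq.~(\ref{Imax}) gives, for every pump, every passive linear filter, and $I>1/2$,
\begin{equation}\label{Nopt}
N\le N_{\rm opt}=\frac{8\nu}{j_{\nu-1,1}^2\,\big(1+\sqrt{2I-1}\big)}.
\end{equation}
By Eq.~(\ref{attain}), the yield $n_TN_{\rm opt}$ is reached with $g^{(2)}=0$ whenever $I\ge I_*$.

For spectral filters and an instantaneous pump, Eqs.~(\ref{NW})--(\ref{IW}) show that the largest yield is
\begin{equation}\label{Nrect}
N_{\rm rect}\simeq\frac2\pi\sqrt{\frac{6(1-I)}{\nu(\nu+2)}},\qquad I\to1 .
\end{equation}
For the Lorentz filter, we eliminate the filter width from the expressions of Ref.~\cite{source} at $T\to0$ and obtain
\begin{equation}\label{NLor}
N_{\rm Lor}\simeq\frac{\nu+3}{\nu(\nu+2)}(1-I),\qquad I\to1 .
\end{equation}
Both ratios $N_{\rm rect}/N_{\rm Lor}$ and $N_{\rm opt}/N_{\rm rect}$ diverge as $(1-I)^{-1/2}$.
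Table~\ref{table} lists some values.

\begin{table}[b]
\caption{Quantum yield at a given indistinguishability according to Eqs.~(\ref{Nopt})--(\ref{NLor}).}\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\nu$&$I$&$N_{\rm Lor}$&$N_{\rm rect}$&$N_{\rm opt}$\\ \hline
$10$&$0.99$&$1.1\times10^{-3}$&$1.4\times10^{-2}$&$0.225$\\
$10$&$0.999$&$1.1\times10^{-4}$&$4.5\times10^{-3}$&$0.224$\\
$10^4$&$0.99$&$1.0\times10^{-6}$&$1.6\times10^{-5}$&$4.0\times10^{-4}$\\
$10^4$&$0.999$&$1.0\times10^{-7}$&$4.9\times10^{-6}$&$4.0\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

Simple devices come close to both optima.
An exactly rectangular filter is not causal.
However, the causal $m$-pole Butterworth filters, $|F|^2=[1+(\omega/W)^{2m}]^{-1}$, reproduce $N_W$ and $I_W$ as $m\to\infty$.
For fixed $m\ge2$ and $W\to0$, Eqs.~(\ref{Nspec}) and~(\ref{Ispec}) give $N\simeq S(0)\int|F|^2d\omega$ and
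\begin{equation}
1-I\simeq\frac{2(1-I_0^2)}{\gamma^2}\,\frac{\int\omega^2|F|^2d\omega}{\int|F|^2d\omega}.
\end{equation}
Thus, two poles already give the square-root law, with the yield $(\pi/\sqrt{24})N_{\rm rect}\approx0.64N_{\rm rect}$.

To approach $N_{\rm opt}$ at strong dephasing, we send the light through an isolator to a resonant one-sided cavity with the energy decay rate $\kappa$.
The cavity is empty at $t=T$, and its content is switched out at $t=T+\tau$.
Only one mode is kept, so $I=1$ and $g^{(2)}=0$.
Integration of Eq.~(\ref{rho}) with the cavity response $\sqrt\kappa\,e^{-\kappa(\tau-t)/2}$ in both arguments gives
\begin{equation}
\frac N{n_T}=\frac{4\kappa\gamma e^{-\kappa\tau}}{\gamma_*+\alpha}
\Big[\frac{e^{\alpha\tau}-1}{\alpha}-2\,\frac{1-e^{(\alpha-\gamma_*)\tau/2}}{\gamma_*-\alpha}\Big],
\end{equation}
where $\alpha=\kappa-\gamma$.
At $\nu=10^4$, $\kappa=300\gamma$, and $\gamma\tau=0.02$, this ratio is $3.8\times10^{-4}$, or $96\%$ of $\lambda_1$.
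The cavity line here is much wider than the lifetime-limited line of the TLS.

Finally, we consider the funneling ratio $\nu NI$.
Values above one are taken as evidence that a cavity outperforms any spectral filter~\cite{grange,fasoulakis}.
For spectral filters and an instantaneous pump, we find (Appendix~\ref{app:rect})
\begin{equation}\label{two}
\nu NI\le\nu I_0\frac{2+I_0}{1+2I_0}<2 .
\end{equation}
By Eq.~(\ref{strong}), a rectangular filter with $\gamma\ll W\ll\gamma_*$ approaches the value two.
For arbitrary pumps and filters, Eq.~(\ref{Imax}) gives
\begin{equation}
\nu NI\le\nu\lambda_1<4,
\end{equation}
and the mode-selective filter approaches the value four as $\nu\to\infty$.
The cavity designs of Ref.~\cite{grange}, with the ratios $7.3$ and $99$, exceed both corrected thresholds.

\section{Conclusion}

We found the exact trade-off between the indistinguishability and the quantum yield of an incoherently pumped TLS over all pump profiles and all passive linear filters.
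It is set by one number, $\lambda_1=4\nu/j_{\nu-1,1}^2$, because no pump populates a mode better than a single complete inversion does.
For $I\ge I_*$, the optimum is compatible with $g^{(2)}=0$.
At strong dephasing it is close to $4\gamma/\gamma_*$, so the loss of yield found in Ref.~\cite{source} can be reduced by orders of magnitude but cannot be removed.

For an instantaneous pump, the best spectral filter is rectangular, and its yield scales as $\sqrt{1-I}$.
For short pulses of finite duration, this filter keeps the same scaling and has a small $g^{(2)}$.
We have not determined the exactly optimal spectral filter at finite pulse duration.
Our bounds concern the Markovian model~(\ref{lindblad}).
They do not cover coherent driving, heralding, or cavities that act back on the emitter.

\appendix

\section{Calculation of $\lambda_k$ and $u_k$}\label{app:modes}

In this Appendix and the next one, we set $\gamma=1$.
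After a change of variables, the eigenvalue problem for $\rho$ is the Karhunen--Lo\`eve problem for a power-weighted Wiener process.
Such problems are known to be solvable in Bessel functions~\cite{deheuvels}.
We give a direct derivation.

Let $\rho u=\lambda u$ with $\lambda>0$, and put $u=e^{-t/2}v$.
Then
\begin{equation}
\lambda v(t)=\int_0^\infty e^{-\nu|t-t'|/2}e^{-t'}v(t')\,dt' .
\end{equation}
Hence $v$ is bounded, and differentiation gives
\begin{equation}
\ddot v=\Big(\frac{\nu^2}4-\frac\nu\lambda e^{-t}\Big)v,\qquad\dot v(0)=\frac\nu2v(0).
\end{equation}
In the variable $\zeta=2\sqrt{\nu/\lambda}\,e^{-t/2}$, this is the Bessel equation of order $\nu$.
Its bounded solution is $J_\nu(\zeta)$.
The condition at $t=0$ reads $\zeta J_\nu'+\nu J_\nu\equiv\zeta J_{\nu-1}=0$.
Thus, every nonzero eigenvalue is simple and belongs to the list~(\ref{lambda}), with the mode~(\ref{modes}).

The power series and the product formula for $J_{\nu-1}(2\sqrt{\nu z})$~\cite{watson} give
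\begin{equation}\label{Phi}
\Phi(z)\equiv\sum_{m\ge0}\frac{(-\nu z)^m}{m!\,(\nu)_m}=\prod_{k\ge1}(1-\lambda_kz),
\end{equation}
where $(\nu)_m=\nu(\nu+1)\cdots(\nu+m-1)$.
The linear terms show that $\sum_k\lambda_k=1$.
Since $\rho\ge0$ and $\Tr\rho=1$, every $\lambda_k$ is an eigenvalue.
The series also shows that
\begin{equation}\label{PhiODE}
z\Phi''+\nu\Phi'+\nu\Phi=0 .
\end{equation}

Since $0\le\rho(t,t')\le e^{-\Gamma|t-t'|}$, the Schur test gives $\lambda_1\le2/\Gamma=4I_0$.
The limit $\nu\lambda_k\to4$ follows from $j_{\nu-1,k}/\nu\to1$~\cite{watson}.

\section{Proof of Eq.~(\ref{main})}\label{app:main}

We use the storage-function method of control theory~\cite{willems}.
The key step is to construct a single storage function that works for all pump rates.

Fix $\lambda>\lambda_1$.
For $0\le n\le1$, define the smooth positive functions
\begin{equation}
q(n)=\sum_k\frac{\lambda_k^2}{\lambda-n\lambda_k},\qquad w(n)=1+nq(n).
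\end{equation}
We need two properties of $q$.
First, $\sum_k\lambda_k=1$ and Eq.~(\ref{Phi}) give, with $z=n/\lambda$,
\begin{equation}
w=\sum_k\frac{\lambda_k}{1-\lambda_kz}=-\frac{\Phi'(z)}{\Phi(z)} .
\end{equation}
Equation~(\ref{PhiODE}) then becomes $z\,dw/dz=-\nu(w-1)+zw^2$.
Substitution of $w=1+nq$ turns it into
\begin{equation}\label{riccati}
nq'+(1+\nu)q=w^2/\lambda .
\end{equation}
Second, term-by-term differentiation gives
\begin{equation}\label{h}
h(n)\equiv q-(1-n)q'=\sum_k\frac{\lambda_k^2(\lambda-\lambda_k)}{(\lambda-n\lambda_k)^2}\ge0 .
\end{equation}

Now take any pump, the corresponding population $n(t)\in[0,1]$, and a continuous function $u$ with compact support.
Define $y(t)=\int_0^tG(t,t')u(t')\,dt'$.
By Eq.~(\ref{G}),
\begin{gather}
\dot y=-\tfrac12(1+\nu+p)\,y+nu,\qquad y(0)=0,\\
\langle u,Gu\rangle=2\,{\rm Re}\int_0^\infty u^*y\,dt .
\end{gather}
The storage function is $V(t)=q(n(t))\,|y(t)|^2$.
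Using Eq.~(\ref{population}), and then Eqs.~(\ref{riccati}) and~(\ref{h}), we obtain
\begin{align}
\dot V&=\big[(p(1-n)-n)q'-(1+\nu+p)q\big]|y|^2\nonumber\\
&\quad+2nq\,{\rm Re}(u^*y)\nonumber\\
&=-\big(w^2/\lambda+ph\big)|y|^2+2(w-1)\,{\rm Re}(u^*y).
\end{align}
Therefore,
\begin{equation}
\lambda|u|^2-2\,{\rm Re}(u^*y)-\dot V=\frac{|\lambda u-wy|^2}{\lambda}+ph|y|^2 .
\end{equation}
The right-hand side is nonnegative for every $p\ge0$.
We integrate from zero to a time beyond the support of $u$.
Since $V(0)=0$ and $V\ge0$, we get $\langle u,Gu\rangle\le\lambda\|u\|^2$.
The operator $G$ is bounded and such $u$ are dense, so the inequality holds for all square-integrable $u$.
The limit $\lambda\to\lambda_1$ proves Eq.~(\ref{main}).

The bound also survives additional classical noise that is independent of the state of the TLS.
Spectral diffusion multiplies the nonnegative kernel~(\ref{G}) by a factor of modulus at most one, and fluctuations of the pump average it over $p(t)$.
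Neither operation can raise the norm above $\lambda_1$.

\section{Proof of Eqs.~(\ref{Imax}) and~(\ref{Nopt})}\label{app:tradeoff}

Let $\mu_1\ge\mu_2\ge\dots\ge0$ be the eigenvalues of $G_F$.
Their sum is $N=(k+\theta)\lambda_1$, and $\mu_1\le\|F\|^2\|G\|\le\lambda_1$.
Let the sequence $\bar\mu$ consist of $k$ entries $\lambda_1$, one entry $\theta\lambda_1$, and zeros.
The partial sums $d_m=\sum_{i\le m}(\bar\mu_i-\mu_i)$ are nonnegative and tend to zero.
The sequence $c_m=\bar\mu_m+\mu_m$ is nonincreasing.
Summation by parts gives
\begin{equation}
\sum_i(\bar\mu_i^2-\mu_i^2)=\sum_md_m(c_m-c_{m+1})\ge0 .
\end{equation}
Thus, $N^2I\le(k+\theta^2)\lambda_1^2$, which is Eq.~(\ref{Imax}).

In particular, $NI\le\lambda_1$, so $I>1/2$ implies $k\le1$.
If $k=0$, then $N<\lambda_1\le N_{\rm opt}$.
If $k=1$, Eq.~(\ref{Imax}) is equivalent to $\sqrt{2I-1}\le(1-\theta)/(1+\theta)$.
Hence $1+\theta\le2/(1+\sqrt{2I-1})$, which is Eq.~(\ref{Nopt}).

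\section{Proof of Eqs.~(\ref{rect}), (\ref{IW}), (\ref{Nrect}), and~(\ref{two})}\label{app:rect}

We integrate $\rho(t,t')e^{i\omega t-i\omega't'}/2\pi$ separately over $t>t'$ and $t<t'$.
With $\Delta=\omega-\omega'$, the result is
\begin{equation}\label{rhoomega}
\tilde\rho(\omega,\omega')=\frac1{2\pi}\,\frac{\gamma}{\gamma-i\Delta}\,\frac{2\Gamma-i\Delta}{(\Gamma-i\omega)(\Gamma+i\omega')} .
\end{equation}
Since $I_0=\gamma/2\Gamma$, we have $\tilde\rho(\omega,\omega)=S(\omega)$ and $|\tilde\rho|^2=S(\omega)S(\omega')K(\Delta)$.
This gives Eqs.~(\ref{Nspec}) and~(\ref{Ispec}).

We write $K=I_0^2+(1-I_0^2)L$ with $L(\Delta)=\gamma^2/(\gamma^2+\Delta^2)$.
At fixed $N=N_W$, we have to maximize $Q[f]=\int f\,(L*f)\,d\omega$ over the functions $0\le f\le S$ with $\int f\,d\omega=N$.
Here $*$ denotes convolution.

Let $f^\circ$ be the symmetric decreasing rearrangement of $f$, that is, the even function, nonincreasing in $|\omega|$, whose superlevel sets have the same measures as those of $f$.
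The Riesz inequality (Theorem~3.7 of Ref.~\cite{lieb}) states that $\int f_1(f_2*f_3)\le\int f_1^\circ(f_2^\circ*f_3^\circ)$ for nonnegative functions vanishing at infinity.
Since $L^\circ=L$, it gives $Q[f]\le Q[f^\circ]$.
Rearrangement preserves integrals and order.
Therefore, $\int f^\circ d\omega=N$ and $f^\circ\le S^\circ=S$.

Let $f_W$ equal $S$ for $|\omega|\le W$ and zero elsewhere.
The difference $f_W-f^\circ$ is nonnegative for $|\omega|\le W$, is nonpositive elsewhere, and has zero integral.
The function $H=L*(f_W+f^\circ)$ is even and nonincreasing in $|\omega|$, because it is a convolution of two such functions.
Hence
\begin{equation}
Q[f_W]-Q[f^\circ]=\int(f_W-f^\circ)\,[H-H(W)]\,d\omega\ge0,
\end{equation}
which proves Eq.~(\ref{rect}).

Next, let $\omega$ and $\omega'$ be independent random variables with the density $f_W/N_W$, and let $\E$ denote the mean.
Then
\begin{equation}\label{IWmean}
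1-I_W=(1-I_0^2)\,\E\frac{\Delta^2}{\gamma^2+\Delta^2}.
\end{equation}
The density decreases with $|\omega|$, so $\E\Delta^2=2\E\omega^2\le2W^2/3$.
This proves Eq.~(\ref{IW}).
As $W\to0$, the density becomes uniform and $\Delta/\gamma\to0$, so the bound is asymptotically exact.
The right-hand side of Eq.~(\ref{IWmean}) is continuous and positive for $0<W\le\infty$.
Thus, $I_W\to1$ requires $W\to0$.
Elimination of $W$ with Eq.~(\ref{NW}) and $1-I_0^2=\nu(\nu+2)I_0^2$ gives Eq.~(\ref{Nrect}).

Finally, $f\le S$ and Eq.~(\ref{Ispec}) give
\begin{equation}
NI\le\max_\omega\,(K*S)=I_0^2+(1-I_0^2)\frac{\gamma}{\gamma+\Gamma}.
\end{equation}
With $\gamma/(\gamma+\Gamma)=2I_0/(1+2I_0)$, this is Eq.~(\ref{two}).

\section{Proof of Eqs.~(\ref{Nfin})--(\ref{gfin})}\label{app:finite}

Let $P(t)=1-\exp(-\int_0^tp\,ds)$ and $P=P(T)$.
Equation~(\ref{population}) implies $n(t)\le P(t)$, and therefore $d(e^{\gamma t}n)/dt\ge\dot P$.
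Thus,
\begin{equation}\label{nP}
n(t)\le P,\qquad n_T\ge Pe^{-\gamma T}.
\end{equation}
We will use one estimate repeatedly.
Let a kernel $X$ be supported in $[0,T]^2$ and satisfy $|X(t,t')|\le c\gamma e^{-\Gamma|t-t'|}$.
Then, for $|\omega|\le W$,
\begin{equation}\label{early}
|\tilde X(\omega,\omega)|\le\frac{c\gamma T}{2\pi}\min\Big\{T,\frac2\Gamma\Big\}\le ce^{-\gamma T}\delta^2S(\omega),
\end{equation}
where the last step uses $S(\omega)\ge S(W)$.

\subsection{Quantum yield}

We write $G(t,t')=\langle\Psi(t'),\Psi(t)\rangle$.
The vector $\Psi(t)$ is obtained by applying $\hat a(t)$ to the initial state of the TLS and its reservoirs.
We split the Fourier transform $\Psi(\omega)=(2\pi)^{-1/2}\int e^{i\omega t}\Psi(t)\,dt$ into the parts $\Psi_<$ and $\Psi_>$ that come from $t<T$ and $t>T$.
Then
\begin{equation}\label{late}
\langle\Psi_>(\omega'),\Psi_>(\omega)\rangle=n_Te^{i\Delta T}\tilde\rho(\omega,\omega'),
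\end{equation}
so $\|\Psi_>\|^2=n_TS$.
Equations~(\ref{nP}) and~(\ref{early}) with $c=P$ give $\|\Psi_<\|\le\delta\|\Psi_>\|$ in the passband.
Hence
\begin{equation}\label{sandwich}
(1-\delta)^2n_TS\le\|\Psi(\omega)\|^2\le(1+\delta)^2n_TS .
\end{equation}
Integration over the passband proves Eq.~(\ref{Nfin}).

\subsection{Indistinguishability}

We decompose $\partial_\omega\Psi_>=it_0\Psi_>+\chi$, where $\chi$ is orthogonal to $\Psi_>$ and $t_0(\omega)$ is complex.
The derivatives $\partial_\omega$ and $\partial_\omega\partial_{\omega'}$ of the logarithm of Eq.~(\ref{late}) at $\omega'=\omega$ give
\begin{gather}
t_0=T+\frac1\gamma+\frac1{\Gamma-i\omega}-\frac1{2\Gamma},\\
\frac{\|\chi\|^2}{\|\Psi_>\|^2}=\frac1{\gamma^2}-\frac1{4\Gamma^2}=\frac{1-I_0^2}{\gamma^2}.
\end{gather}
The last two terms of $t_0$ together have the modulus $1/2\Gamma\le1/\gamma$.
Therefore, $|t-t_0|\le T+2/\gamma$ for $0\le t\le T$.
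We apply Eq.~(\ref{early}) to $(t-t_0)(t'-t_0^*)G(t,t')$ on $[0,T]^2$ and find
\begin{equation}
\|(\partial_\omega-it_0)\Psi_<\|\le(T+2/\gamma)\,\delta\,\|\Psi_>\|.
\end{equation}
The component of $\partial_\omega\Psi$ orthogonal to $\Psi$ has a norm of at most $\|(\partial_\omega-it_0)\Psi\|\le v\|\Psi\|$, where
\begin{equation}
v=\frac{\sqrt{1-I_0^2}+(2+\gamma T)\delta}{\gamma(1-\delta)} .
\end{equation}
Thus, the ray of $\Psi(\omega)$ moves with a Fubini--Study speed of at most $v$.
The angle $\vartheta$ between the rays at $\omega$ and $\omega'$ is at most $v|\Delta|$.

By Eq.~(\ref{metrics}), $1-I=\E\sin^2\vartheta$, where $\omega$ and $\omega'$ are independent and have the density $\|\Psi\|^2/N$ in the passband.
Using Eq.~(\ref{sandwich}), we obtain
\begin{equation}
1-I\le2v^2\,\E\omega^2\le2v^2\Big(\frac{1+\delta}{1-\delta}\Big)^2\frac{W^2}3,
\end{equation}
which is Eq.~(\ref{Ifin}).

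\subsection{Second-order autocorrelation function}

We represent dephasing by a Brownian phase $\varphi(t)$ with the variance $\gamma_*t$, and we unravel the pump into quantum jumps~\cite{carmichael}.
The radiation is not measured, so averaging over $\varphi$ and the jumps restores its exact state.

Let the pump jumps occur at $s_1<\dots<s_m\le T$, and put $s_{m+1}=\infty$.
Each jump requires the state $|g\rangle$ and prepares $|e\rangle$.
Therefore, exactly one photon is emitted in each interval $(s,s')=(s_j,s_{j+1})$.
The evolution without jumps gives its unnormalized amplitude in this interval,
\begin{equation}\label{psi}
\psi_{s,s'}(t)=\sqrt\gamma\,e^{-\frac\gamma2(t-s)-\frac12\int_t^{s'}p-i[\varphi(t)-\varphi(s)]} .
\end{equation}
After a jump at $s$, the next jump has the probability density $p(s')\|\psi_{s,s'}\|^2$, and there is no further jump with the probability $\|\psi_{s,\infty}\|^2$.
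These norms do not depend on $\varphi$.
Hence the jump times form a Markov chain independent of $\varphi$.

Given $\varphi$ and the jump times, the field contains one photon in each of the orthonormal modes $\psi_j\propto\psi_{s_j,s_{j+1}}$.
With $M_{jk}=\langle F\psi_j,F\psi_k\rangle$, we have
\begin{align}
\langle\hat N(\hat N-1)\rangle&=\E\sum_{j\ne k}\big(M_{jj}M_{kk}+|M_{jk}|^2\big)\nonumber\\
&\le4\,\E\sum_{j<m}M_{jj}\sum_{k>j}M_{kk},\label{pairs}
\end{align}
where we used $|M_{jk}|^2\le M_{jj}M_{kk}$.

We condition on the jumps and the phase up to the time $s_{j+1}$, which fixes $M_{jj}$.
The later phase increments are independent of this history.
By the Markov property, the conditional mean of $\sum_{k>j}M_{kk}$ is the filtered yield of a TLS prepared in $|e\rangle$ at $s_{j+1}$ and driven by the rest of the pulse.
Its correlator has the form~(\ref{G}) with $n\le1$.
The argument leading to Eq.~(\ref{sandwich}), now with $c=1$, bounds this yield by $(1+\delta)^2N_W$.

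It remains to estimate $\E\sum_{j<m}M_{jj}=\Tr(FXF^\dag)$, where $X=\E\sum_{j<m}|\psi_j\rangle\langle\psi_j|$.
The same sum with $j=m$ included equals $G$.
For $t\ge t'$, the product $\psi_{s,s'}(t)\psi^*_{s,s'}(t')$ depends on $s'>t$ only through the factor $\exp(-\int_t^{s'}p)$.
Its integral with $p(s')\,ds'$ is $1-\exp(-\int_t^\infty p)$, and the term $s'=\infty$ adds $\exp(-\int_t^\infty p)$.
Therefore,
\begin{equation}
X(t,t')=\big(1-e^{-\int_t^\infty p}\big)\,G(t,t'),\qquad t\ge t' .
\end{equation}
This kernel is supported in $[0,T]^2$ and satisfies the condition of Eq.~(\ref{early}) with $c=P^2$.
Equation~(\ref{pairs}) now gives
\begin{equation}
\langle\hat N(\hat N-1)\rangle\le4P^2e^{-\gamma T}\delta^2(1+\delta)^2N_W^2 .
\end{equation}
By Eqs.~(\ref{Nfin}) and~(\ref{nP}), $N\ge(1-\delta)^2Pe^{-\gamma T}N_W$.
Division by $N^2$ proves Eq.~(\ref{gfin}).

\end{document}
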